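\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\eqd}{\stackrel{(d)}{=}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\title{Time-time covariance at distant times for\\ last passage percolation in half-space}
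\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We determine how the boundary height of half-space last passage percolation is correlated at two macroscopic times whose ratio $\tau$ tends to zero. For flat initial data the covariance is asymptotic to a constant times $\tau$ throughout the critical window, and to a constant times $\tau^{5/3}$ in the unbound phase. Both exponents differ from the full-space value $4/3$. For the point-to-point model the covariance is asymptotic to a constant times $\tau^{2/3}$. In the flat case we also find the leading correction to independence of the two-time law. It factorizes, and the late-time factor is a derivative of the Baik--Ben~Arous--P\'ech\'e or of the GUE Tracy--Widom distribution function. The main step is an exact asymptotic description of the half-space Airy processes on the rare event that their parabolic maximum is nearly attained at the wall.
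\end{abstract}

\section{Introduction}

Last passage percolation (LPP) in half-space is a basic model of the Kardar--Parisi--Zhang (KPZ) class with a boundary. The strength of the boundary weights drives a depinning transition, predicted by Kardar~\cite{Kar85} and established by Baik and Rains~\cite{BR01}. The point-to-point spatial process was obtained in~\cite{BBCS18}, the stationary model was solved in~\cite{BFO20}, and general initial data were treated in~\cite{Zha24}. Dauvergne and Zhang~\cite{DZ26} then constructed the full scaling limit, the half-space directed landscape. The corresponding line ensembles were constructed in~\cite{DY25,DSY26}.

For the full-space model, Ferrari and Spohn~\cite{FS16} predicted the behaviour of the covariance of the heights at macroscopic times $\tau$ and $1$. As $\tau\to1$ the first correction does not depend on the initial condition; see~\cite{FO19} for a proof. As $\tau\to0$ the initial condition decides the exponent, which is $2/3$ for the point-to-point geometry and $4/3$ for the flat one. The first exponent was proved in~\cite{FO19,BG21}, and the associated memory effect is studied in~\cite{DLT17,Joh20}. For the second, Basu, Ganguly and Zhang~\cite{BGZ21} proved that the covariance is $\tau^{4/3+o(1)}$.

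In half-space, Ferrari and Occelli~\cite{FO22} computed the stationary covariance and proved that it governs the point-to-point covariance as $\tau\to1$. Related predictions are in~\cite{BKLD22}. To our knowledge the regime $\tau\to0$ has remained open outside stationarity. We solve it for the flat and the point-to-point geometry, in the whole critical window and in the unbound phase. The covariance is asymptotic to a positive constant times the following power.
\begin{center}
\begin{tabular}{l|cc}
 & critical window & unbound phase\\ \hline
point-to-point & $\tau^{2/3}$ & $\tau^{2/3}$\\
flat & $\tau$ & $\tau^{5/3}$
\end{tabular}
\end{center}
So a flat interface forgets its past more slowly at a critical wall than in the bulk, and faster at a wall in the unbound phase (Theorem~\ref{thmFlat}). For flat data we obtain more than the covariance: Theorem~\ref{thmJoint} gives the first correction to independence of the joint law.

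The mechanism is the one identified in full-space in~\cite{FS16,BGZ21}. The early height influences the late one only if the long geodesic starts within distance of order $\tau^{2/3}$ of the point of observation. In full-space the probability of this event is proportional to the length of the window, by translation invariance. At a wall it is a persistence probability. The passage time profile looks there like a Brownian motion in the critical window, and like the upper of two non-intersecting Brownian motions in the unbound phase. For a window of length $a$ this leads to the probabilities $a^{1/2}$ and $a^{3/2}$ (Theorem~\ref{thmEnd}). Optimal paths near a wall have been studied in the physics literature, see~\cite{KT94,BLD21}.

Since the event is rare, a local limit theorem for the profile is not enough. We need a Brownian comparison which loses no factor at all. We obtain it by resampling the top curves of the line ensemble, in the manner of Corwin and Hammond~\cite{CH14}, on the largest dyadic scale at which the lower curves are out of the way. Level repulsion at the wall makes the contribution of the small scales summable (Sections~\ref{SectEnsemble}--\ref{SectWall}). This determines the asymptotics up to one macroscopic amplitude, which we read off from an identity of Barraquand and Wang~\cite{BW23}. That identity was combined with Gibbs resampling before, in~\cite{BCD23}, to prove tightness. The covariances are computed in Section~\ref{SectCov}.

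\section{Model and main results}\label{SectModel}

\paragraph{The models.} Let $\omega_{i,j}$, $i\geq j$, be independent exponential random variables, with rate $1$ for $i>j$ and rate $\frac12+\alpha$ for $i=j$. Let $L(p,q)$ be the largest weight of an up-right path from $p$ to $q$ in $\{i\geq j\}$. We consider two regimes:
\begin{itemize}
\item the \emph{critical window}, $\alpha=\delta2^{-4/3}N^{-1/3}$ with $\delta\in\R$, for which we set $d=1$;
\item the \emph{unbound phase}, $\alpha>0$ fixed, for which we set $\delta=\infty$ and $d=2$.
\end{itemize}
Throughout, $\kappa=2d-1$.

\paragraph{Some known scaling limits.} For $x\geq0$ put $(x,s)_N=(\lfloor sN+2^{5/3}N^{2/3}x\rfloor,\lfloor sN\rfloor)$. By Theorem~1.1 of~\cite{DZ26},
\begin{equation}\label{eqLandscape}
\cL_N(x,s;y,t)=\frac{L((x,s)_N,(y,t)_N)-4(t-s)N-2^{8/3}N^{2/3}(y-x)}{2^{4/3}N^{1/3}}
\end{equation}
converges in law, uniformly on compact subsets of $\{x,y\geq0,\ s<t\}$, to a continuous function $\cL=\cL^\delta$. The parameter $\rho$ of~\cite{DZ26} is $-\delta$. The flat and the point-to-point height functions are
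\begin{equation}
h^{\fl}(x,t)=\sup_{y\geq0}\cL(y,0;x,t),\qquad h^{\pp}(x,t)=\cL(0,0;x,t).
\end{equation}

Let ${\cal A}_2$ be the Airy$_2$ process and $B$ an independent standard Brownian motion. Define
\begin{equation}
\chi_\delta=\max_{y\geq0}\{\sqrt2B(y)-2\delta y+{\cal A}_2(y)-y^2\},\qquad \chi_\infty={\cal A}_2(0),
\end{equation}
and let $Z_\delta$ be the a.s.\ unique maximizer. Then $\chi_\delta$ has the rank one Baik--Ben~Arous--P\'ech\'e distribution $F_{\rm BBP}(\cdot\,;\delta)$~\cite{BBP05,BV13,CLW16}, and $\chi_\infty$ has the GUE Tracy--Widom distribution. This is also the law of $h^{\fl}(0,1)$, see Proposition~\ref{propBW}. For bounded $\theta$ set
\begin{equation}
\Lambda_\delta(\theta)=2\,\E[\theta(\chi_\delta)Z_\delta]\quad(\delta\in\R),\qquad \Lambda_\infty(\theta)=\E[\theta(\chi_\infty)].
\end{equation}
Since $\partial_\delta\chi_\delta=-2Z_\delta$, these are the measures $\partial_\delta F_{\rm BBP}(s;\delta)\,ds$ and $F_{\rm GUE}'(s)\,ds$.

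\paragraph{The constants.} Let $\cR$ be a three-dimensional Bessel process from $0$, independent of $B$. Define a process $W=(W_1,\ldots,W_d)$ and a polynomial $V$ of degree $\kappa$ by
\begin{equation}
\begin{array}{lll}
d=1:& W=\sqrt2B, & V(x)=x,\\[2pt]
d=2:& W=(B+\cR,B-\cR),\quad & V(x)=\tfrac16x_1x_2(x_1+x_2).
\end{array}
\end{equation}
A real number is identified with the vector having all coordinates equal to it, so that $V(m)=m$ or $m^3/3$. In Section~\ref{SectBrownian} we construct the $\sigma$-finite measure $\nu$, on continuous functions $w:[0,\infty)\to\R$ bounded from above, which satisfies
\begin{equation}\label{eqNu}
\nu\big[F(w);\ \sup w\leq m\big]=\E\Big[F(W_1)\,V(m-W(t));\ \sup_{[0,t]}W_1\leq m\Big]
\end{equation}
for all $m>0$ and all bounded $F$ depending on the path up to time $t$. It describes $W_1$ conditioned to have a finite maximum.

Let $h^{\fl}_d$ and $h^{\pp}_d$ be the profiles at time $1$ for $\delta=0$ if $d=1$, and for $\delta=\infty$ if $d=2$. We take them independent of $W$. For Lipschitz $\psi$ put
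\begin{equation}
a_d(\psi)=\int\Cov\big(\psi(h_d^{\fl}(0)),\,\sup(h_d^{\fl}+w)\big)\,\nu(dw),\qquad
b_d=\Cov\big(h_d^{\pp}(0),\,\sup(h_d^{\pp}+W_1)\big),
\end{equation}
and write $a_d$ for $a_d(\psi)$ with $\psi(x)=x$.

\paragraph{Main results.} The first three results are proved in Section~\ref{SectCov}.

\begin{thm}\label{thmFlat}
The constants $a_1,a_2$ are positive and finite. As $\tau\to0$,
\begin{equation}
\Cov\big(h^{\fl}(0,\tau),h^{\fl}(0,1)\big)=(1+o(1))\times
\begin{cases}
2\,\E(Z_\delta)\,a_1\,\tau, & \delta\in\R,\\
a_2\,\tau^{5/3}, & \delta=\infty.
\end{cases}
\end{equation}
\end{thm}

This is a special case of a statement on the joint law.

\begin{thm}\label{thmJoint}
Let $\delta\in\R\cup\{\infty\}$. Let $\psi$ be Lipschitz and let $\phi$ have a bounded, uniformly continuous derivative. Then the integral $a_d(\psi)$ converges absolutely and
\begin{equation}
\lim_{\tau\to0}\tau^{-2d/3}\,\Cov\big(\psi(\tau^{-1/3}h^{\fl}(0,\tau)),\,\phi(h^{\fl}(0,1))\big)=a_d(\psi)\,\Lambda_\delta(\phi').
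\end{equation}
\end{thm}

Thus, to leading order, information on the early height acts on the late height as a change of the boundary parameter of order $\tau^{2/3}$ in the critical window. In the unbound phase it acts as a shift of order $\tau^{4/3}$.

\begin{thm}\label{thmPP}
The constants $b_1,b_2$ are positive and finite, and for every $\delta\in\R\cup\{\infty\}$
\begin{equation}
\lim_{\tau\to0}\tau^{-2/3}\,\Cov\big(h^{\pp}(0,\tau),h^{\pp}(0,1)\big)=b_d.
\end{equation}
\end{thm}

The last result, proved in Section~\ref{SectWall}, concerns the starting point of the flat geodesic.

\begin{thm}\label{thmEnd}
Let $Y$ be the leftmost maximizer of $y\mapsto\cL(y,0;0,1)$. As $a\to0$,
\begin{equation}
\Pb(Y\leq a)=\frac{4+o(1)}{\sqrt\pi}\times
\begin{cases}
\E(Z_\delta)\,a^{1/2}, & \delta\in\R,\\
a^{3/2}, & \delta=\infty.
\end{cases}
\end{equation}
\end{thm}

\begin{remark}
As in~\cite{FO22}, the limit $N\to\infty$ is taken first. The covariances in Theorems~\ref{thmFlat} and~\ref{thmPP} are the limits of those of the rescaled passage times to $(\tau N,\tau N)$ and $(N,N)$, from the half-line $\{(i,-i):i\geq0\}$ and from the origin respectively. Joint convergence follows from~\eqref{eqLandscape} and the truncation in the proof of Proposition~\ref{propBW}. Uniform integrability follows from Theorem~1.12 of~\cite{DZ26} in the point-to-point case. In the flat case the identity of~\cite{BW23} places the passage time stochastically between a homogeneous and a stationary full-space one, whose tails are bounded in~\cite{LR10,EJS20}.
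\end{remark}

\paragraph{Conventions.} The parameter $\delta$ ranges over $[-\delta_0,\delta_0]\cup\{\infty\}$, and constants $C,c>0$ may depend on $\delta_0\geq1$. A bound containing $C_p$ is asserted for every $p>0$. We write $\|w\|_I=\sup_I|w|$.

\section{The line ensemble near the wall}\label{SectEnsemble}

\subsection{Known facts}

\paragraph{The landscape.} By Section~1.1 of~\cite{DZ26}, $\cL$ satisfies the composition law $\cL(x,r;y,t)=\max_{z\geq0}\{\cL(x,r;z,s)+\cL(z,s;y,t)\}$ for $r<s<t$, and
\begin{equation}\label{eqScaling}
q^{-1}\cL^\delta(q^2x,q^3s;q^2y,q^3t)\eqd\cL^{q\delta}(x,s;y,t)
\end{equation}
as processes. Several properties are inherited from the lattice. The landscape is invariant under time shifts, independent over disjoint time intervals, and stochastically decreasing in $\delta$. Its values are associated, by the Harris inequality. The reflection $(i,j)\mapsto(N-j,N-i)$ gives $\cL(\cdot,0;0,1)\eqd\cL(0,0;\cdot,1)$.

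The shape theorem (Theorem~1.6 of~\cite{DZ26}) provides a random $M$ with $\Pb(M>a)\leq Ce^{-ca^{3/2}}$ such that
\begin{equation}\label{eqShape}
\Big|\cL(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\leq M\log^2(2+x+y)\qquad\text{for }|s|\leq1,\ 1\leq t-s\leq2.
\end{equation}
The constants are uniform in $\delta$ by monotonicity. Moreover
\begin{equation}\label{eqLower}
\Pb(\cL(z,0;z,1)\leq-a)\leq2e^{-ca^3}\qquad\text{for all }z,a\geq0.
\end{equation}
For $z=0$ this follows from Theorem~1.12 of~\cite{DZ26}. For $z>0$, restrict to the lattice paths which stay to the right of $z$. They form a half-space model with $\alpha=\frac12$.

\paragraph{The line ensemble.} Let $G_i(y)={\cal A}^{{\rm hs};\delta}_i(y)-y^2$, $i\geq1$, where ${\cal A}^{{\rm hs};\delta}$ is the half-space Airy line ensemble of~\cite{DY25} for $\delta\in\R$ and the pinned ensemble of~\cite{DSY26} for $\delta=\infty$. As noted in those papers, the correlation kernels are the ones found in~\cite{BBCS18} for exponential LPP. Hence
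\begin{equation}
G:=G_1\eqd\cL^\delta(0,0;\cdot,1).
\end{equation}
We use the following properties, from Theorem~1.4 of~\cite{DY25} and Section~1.2 of~\cite{DSY26}.
\begin{itemize}
\item[(G1)] On $(0,\infty)$ the ensemble has the Brownian Gibbs property, with variance $2$.
\item[(G2)] Let $k$ be a multiple of $d$ and $r>0$. Given everything else, $G_1,\ldots,G_k$ on $[0,r]$ have the \emph{free law} conditioned on $G_1>\cdots>G_{k+1}$ on $(0,r]$. For $\delta\in\R$ the free law is that of independent Brownian motions of variance $2$, run backwards from the points $G_i(r)$ with drifts $(-1)^i2\delta$. For $\delta=\infty$ the pairs $(G_{2i-1},G_{2i})$ are independent under the free law. The midpoint of a pair is a standard Brownian motion run backwards, and its half-difference is an independent three-dimensional Bessel bridge which vanishes at $y=0$.
\item[(G3)] For $\delta\in\R$ the points $G_i(0)$ form a Pfaffian point process, with the kernel of Definition~1.2 in~\cite{DY25} at time $0$. For $\delta=\infty$ one has $G_{2i-1}(0)=G_{2i}(0)$. The distinct points form the Pfaffian process with $K_{11}=\mathsf D$, $K_{12}=-\partial_y\mathsf D$, $K_{22}=\partial_x\partial_y\mathsf D$, where
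\[
\mathsf D(x,y)=\frac1{(2\pi\I)^2}\iint\frac{z-w}{4zw(z+w)}\,e^{z^3/3+w^3/3-xz-yw}\,dz\,dw
\]
and both contours consist of the rays leaving $1$ at angles $\pm\pi/3$.
\end{itemize}

The next statement is the scaling limit of the identity of Barraquand and Wang.

\begin{prop}\label{propBW}
For every $a\geq0$, $\ \sup_{y\geq a}G(y)\eqd\chi_{\delta+a}-a^2$.
\end{prop}
\begin{proof}
At zero temperature, Theorem~1.4 of~\cite{BW23} says the following for $1\leq k<N$. The maximal passage time from $(1,1)$ to the points $(N+j,N-j)$, $j\geq k$, has the law of the full-space passage time across a rectangle with $N-k$ rows and $N+k$ columns, in which the first column has rate $\frac12+\alpha$ and all other weights have rate $1$. The latter is distributed as the top eigenvalue of a complex Wishart matrix with one spike~\cite{BBP05,DW09}.

Take $k=\lfloor a(2N)^{2/3}\rfloor+1$, subtract $4N$, divide by $2^{4/3}N^{1/3}$, and call the result $S_N(a)$. By Theorem~1.1 of~\cite{BV13}, $S_N(a)$ converges in law to $\chi_{\delta+a}-a^2$. For $A>a$, the variable $S_N(a)$ is the maximum of $S_N(A)$ and of a variable which converges to $\max_{[a,A]}G$ by~\eqref{eqLandscape}. Since $\chi_{\delta+A}-A^2\to-\infty$ as $A\to\infty$, the claim follows.
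\end{proof}

\subsection{Separation from the lower curves}

\begin{lem}\label{lemModulus}
For $i\leq2d$, $0<r\leq1$ and $\lambda\geq1$,
\begin{equation}
\Pb\big(\|G_i-G_i(0)\|_{[0,r]}>\lambda\sqrt r\big)\leq C_p\lambda^{-p}.
\end{equation}
\end{lem}
\begin{proof}
Put $k=2d$ and $R=\lambda/50$. We may assume that $\lambda$ is large. We use the strong Gibbs property and the monotone couplings of Lemmas~2.5--2.7 in~\cite{CH14}.

First we show that
\begin{equation}\label{eqNotLow}
\Pb\Big(\max_{[R,3R]}G_k<-20R^2\Big)\leq C_pR^{-p}.
\end{equation}
Let $E$ be the event that this maximum is below $-20R^2$ and that $G_1(y)\leq-y^2+R^2/10$ for $y=R$ and $y=3R$. On $E$, the top $k-1$ curves on $[R,3R]$ are dominated by non-intersecting bridges above the level $-20R^2$ with endpoints $-y^2+R^2/10+k-j$, $1\leq j<k$. These stay within order $\sqrt R$ of their chords. So on $E$ the conditional probability of $G_1(2R)\leq-4.8R^2$ is at least $1/2$, and $\Pb(E)\leq2\,\Pb(G_1(2R)\leq-4.8R^2)$. Now~\eqref{eqShape} gives~\eqref{eqNotLow}.

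Next we bound the increments from below. Let $0<\eta<1$. Outside an event of probability $C_pR^{-p}$ we have $G_1(\eta)\leq R^2$, and there is a last point $\sigma\in[R,3R]$ with $G_k(\sigma)\geq-20R^2$. Resample the top $i$ curves on $[\eta,\sigma]$, remove the curve below them, and lower all endpoints to those of $G_i$. This shows that $G_i$ dominates its chord plus the lowest eigenvalue of an $i\times i$ Hermitian Brownian bridge. The slope of the chord is at least $-\lambda/2$. The eigenvalue falls below $-\lambda\sqrt r/2$ on $[\eta,\eta+r]$ with probability at most $Ce^{-c\lambda^2}$. Letting $\eta\to0$,
\begin{equation}\label{eqLowerIncr}
\Pb\Big(\inf_{[0,r]}(G_i-G_i(0))<-\lambda\sqrt r\Big)\leq C_p\lambda^{-p},\qquad i\leq k.
\end{equation}

For the upper bound let $S=G_1+\cdots+G_k$. Under the free law on $[0,y]$, the sum $S$ is a driftless backward Brownian motion of variance $2k$, independent of the differences $G_i-G_j$. Given the differences, the conditioning in (G2) asks $S$ to stay above a given function, which increases it stochastically. Hence
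\[
\Pb\big(S(y)-S(y')>\lambda\sqrt{y-y'}\big)\leq e^{-\lambda^2/(4k)}\qquad\text{for }0\leq y'<y.
\]
Dyadic chaining gives $\Pb(\sup_{[0,r]}(S-S(0))>\lambda\sqrt r)\leq Ce^{-c\lambda^2}$. Since $G_i=S-\sum_{j\neq i}G_j$, the lemma follows from this and~\eqref{eqLowerIncr}.
\end{proof}

\begin{lem}\label{lemGap}
For $0<s\leq1$, $\ \Pb(G_d(0)-G_{d+1}(0)\leq s)\leq Cs^{3\kappa/2}$.
\end{lem}
\begin{proof}
Let $s$ be small and $u=\log(1/s)$. By~\eqref{eqShape} and~\eqref{eqLower}, $G(0)$ lies in $J=[-Cu^{1/3},Cu^{2/3}]$ outside an event of probability $Cs^5$. So it suffices to integrate the two-point function $\rho_2(x,y)$ of the process in (G3) over $x\in J$, $0<x-y\leq s$.

The kernel entries are sums of single and double integrals of rational functions against factors $e^{\pm(z^3/3-xz)}$ and $e^{-\delta x}$. The contours are rays at angles $\pm\pi/3$ or $\pm2\pi/3$ which avoid the poles and start at real points of bounded size. Each variable $x$ therefore contributes at most $C\exp(C|x|+Cx_-^{3/2})$, where $x_-=\max\{-x,0\}$. Within distance $1$ of $J$, the entry $K_{22}$, the entries $K_{11},K_{12}$, and any fixed derivative of the last two are thus bounded by $s^{-o(1)}$.

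For $\delta\in\R$ we have
\[
\rho_2(x,y)=K_{12}(x,x)K_{12}(y,y)-K_{12}(x,y)K_{12}(y,x)-K_{11}(x,y)K_{22}(x,y)
\]
and $K_{11}(x,x)=0$. So $\rho_2\leq|x-y|s^{-o(1)}$, and the integral is at most $s^{2-o(1)}$.

For $\delta=\infty$, $\rho_2(x,y)$ is the value at $(x,x,y,y)$ of $\partial_{x_2}\partial_{x_4}\Pf[\mathsf D(x_i,x_j)]_{i,j=1}^4$. This Pfaffian is entire and antisymmetric. It is therefore the product of $\prod_{i<j}(x_j-x_i)$ and a function bounded in terms of finitely many derivatives of $\mathsf D$. So $\rho_2\leq|x-y|^4s^{-o(1)}$, and the integral is at most $s^{5-o(1)}$.
\end{proof}

Let $\cF_r$ be generated by the variables $G_i(y)$ with $i>d$ or $y\geq r$. Define
\begin{equation}
\Omega_r=\Big\{G_d(r)-\max_{[0,r]}G_{d+1}\geq r^{2/5}\Big\}.
\end{equation}
Both $\Omega_r$ and $\Omega_{2r}$ belong to $\cF_r$. Lemma~\ref{lemModulus} with $\lambda=r^{-1/10}$ and Lemma~\ref{lemGap} give
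\begin{equation}\label{eqBad}
\Pb(\Omega_r^c)\leq Cr^{3\kappa/5}.
\end{equation}
What matters below is that $3\kappa/5>\kappa/2$.

\section{Brownian paths kept below a level}\label{SectBrownian}

\subsection{The measure $\nu$}

Consider a Brownian motion in the real antisymmetric matrices of size $2d+1$, with entries of variance $2t$. Write its eigenvalues as $0,\pm\I x_1,\ldots,\pm\I x_d$ with $0\leq x_1\leq\cdots\leq x_d$. Let $\Q_x$ be the law of $x(\cdot)$ started from $x$, and put $\Pi(x)=\prod_ix_i\prod_{i<j}(x_j^2-x_i^2)$. By Weyl's inequality, the increments of $x(\cdot)$ are bounded by those of the matrix. So they have Gaussian tails, uniformly in the starting point. By Weyl's integration formula, the transition density $q_t(x,z)$ is continuous and
\begin{equation}\label{eqDensity}
q_t(x,z)\leq Ct^{-d^2-d/2}\,\Pi(z)^2\,e^{-(|z|-|x|)^2/(4t)}.
\end{equation}

The process $x(\cdot)$ is the Doob transform by $\Pi$ of Brownian motion killed on leaving the chamber $\{0<x_1<\cdots<x_d\}$~\cite{Gra99}. The process $m-W$ is the Doob transform by the Vandermonde determinant, and $\Pi$ is a multiple of $V$ times that determinant. Hence, for $F$ depending on the path up to time $t$,
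\begin{equation}\label{eqDoob}
\E\Big[F(m-W);\ \sup_{[0,t]}W_1\leq m\Big]=V(m)\,\Q_m\big[F(x)/V(x(t))\big].
\end{equation}
The start from the wall of the chamber is obtained by continuity. In the same way, for $0<a<z_1$,
\[
\Q_z\Big[F(x-a);\ \inf_{[0,t]}x_1\geq a\Big]=\frac{V(z-a)}{V(z)}\,\Q_{z-a}\Big[F(x)\frac{V(x(t)+a)}{V(x(t))}\Big].
\]
By~\eqref{eqDensity} the last ratio tends to $1$ in $L^1$ as $t\to\infty$. Therefore
\begin{equation}\label{eqShift}
\Q_z\big[F(x-a);\ \inf x_1\geq a\big]=\frac{V(z-a)}{V(z)}\,\Q_{z-a}[F(x)].
\end{equation}

Define $\nu_m=V(m)\,\Q_m(m-x_1\in\cdot)$. By~\eqref{eqShift}, the restriction of $\nu_m$ to $\{\sup w\leq m'\}$ is $\nu_{m'}$ for $m'<m$. So the $\nu_m$ are the restrictions of one measure $\nu$, and~\eqref{eqDoob} gives~\eqref{eqNu}. Put
\begin{equation}
\Gamma(w)=\sup_{[0,\infty)}w-\sup_{[1,\infty)}w.
\end{equation}

\begin{lem}\label{lemNu}
(a) For $\nu$-almost every $w$, $\ w(y)\leq-y^{1/8}$ for all large $y$.

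(b) $\int\Gamma\,d\nu=1$ and $\nu(\sup_{[0,1]}w=\sup w)=2d/\sqrt\pi$.
\end{lem}
\begin{proof}
Since $\Pi(z)^2$ contains the factor $z_1^2$, \eqref{eqDensity} gives $\Q_m(x_1(n)\leq3n^{1/8})\leq C_mn^{-9/8}$. The probabilities that $x_1$ oscillates by more than $n^{1/8}$ on $[n,n+1]$ are summable as well. The Borel--Cantelli lemma proves (a). Part (b) is computed in Appendix~\ref{AppIntegrals}.
\end{proof}

\subsection{Estimates for the free law}

Fix $r\leq1$ and put $t=r/2$. Let $\Pb_{\free}$ be the free law of the top $d$ curves on $[0,r]$ given $\cF_r$, and set $U_i=G_i-G_1(0)$. For $d=1$, $U$ is a Brownian motion of variance $2$ and drift $2\delta$. For $d=2$, $U=(B+\cR,B-\cR)$, where $\cR$ is now a Bessel bridge from $0$ to $g=(G_1(r)-G_2(r))/2$. In both cases $U$ is Markov.

Let $0<\ell\leq\sqrt t$. On $[0,t]$ the law of $U$ has a density with respect to that of $W$. We write it as $c_\ell D(z)$, where $z=\ell-W(t)$ and $D$ does not depend on $\ell$. For $d=1$ we have $c_\ell=e^{\delta\ell}$ and $D(z)=e^{-\delta z-\delta^2t}$. For $d=2$ we have $c_\ell=1$, and $D$ is a function of $\varrho=(z_2-z_1)/2$. Viewing $\cR$ as the modulus of a three-dimensional Brownian bridge gives $D\leq2^{3/2}e^{g^2/(2r)-(g-\varrho)^2/r}\leq2^{3/2}e^{\varrho^2/r}$. In both cases, uniformly in $g$,
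\begin{equation}\label{eqD}
D(z)\leq Ce^{|z|^2/(8t)}.
\end{equation}
Let $E_r$ be the event that $U_d(y)-U_d(r)>-r^{2/5}$ for all $y\leq r$. On $\Omega_r\cap E_r$ the curve $G_d$ avoids $G_{d+1}$.

\begin{lem}\label{lemFree}
Let $0<\ell\leq\sqrt t$. For every event $E$ depending on the path up to time $t$,
\begin{equation}\label{eqFree1}
\Pb_{\free}\Big(U\in E,\ \sup_{[0,t]}U_1\leq\ell\Big)\leq C(\ell/\sqrt r)^\kappa\,\Q_\ell(\ell-x\in E)^{1/3}.
\end{equation}
Moreover
\begin{equation}\label{eqFree2}
\Pb_{\free}(E_r^c)\leq C_pr^p,\qquad \Pb_{\free}\Big(E_r^c,\ \sup_{[0,t]}U_1\leq\ell\Big)\leq C_pr^p\ell^\kappa.
\end{equation}
\end{lem}
\begin{proof}
By~\eqref{eqDoob}, the left side of~\eqref{eqFree1} equals $c_\ell V(\ell)\,\Q_\ell[(D/V)(x(t));\,\ell-x\in E]$. The function $\Pi^2V^{-3/2}$ is locally bounded and $\frac32\cdot\frac18<\frac14$. So~\eqref{eqDensity} and~\eqref{eqD} bound the $L^{3/2}(\Q_\ell)$ norm of $(D/V)(x(t))$ by $Ct^{-\kappa/2}$. H\"older's inequality gives~\eqref{eqFree1}.

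A Bessel bridge is bounded by the larger of its endpoints plus the modulus of a three-dimensional Brownian bridge. For $d=2$ we have $U_2(y)-U_2(r)=B(y)-B(r)+g-\cR(y)$, so the first bound in~\eqref{eqFree2} follows from Gaussian tails. For $d=1$ it is immediate.

Now let $E=\{\max_i\|U_i\|_{[0,t]}>r^{2/5}/8\}$. The same argument on $[t,r]$ shows that, off $E$, the conditional probability of $E_r^c$ given the path up to time $t$ is at most $C_pr^p$. Also $\Q_\ell(\ell-x\in E)\leq C_pr^p$. Two applications of~\eqref{eqFree1} give the second bound.
\end{proof}

Fix a dyadic number $r_0\leq1$ such that $\Pb_{\free}(E_r^c)\leq1/2$ for $r\leq r_0$. For such $r$, on $\Omega_r$, the conditional law of the top $d$ curves has a density $f_r$ with respect to $\Pb_{\free}$ which satisfies
\begin{equation}\label{eqRN}
f_r\leq2,\qquad |f_r-1|\leq\mathbf 1_{E_r^c}+C_pr^p.
\end{equation}

\section{The profile when its maximum is near the wall}\label{SectWall}

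For $0<\e\leq1$ define the magnified profile
\begin{equation}
w_\e(y)=\e^{-1}\big(G(\e^2y)-G(0)\big).
\end{equation}

\subsection{An upper bound of the right order}

\begin{lem}\label{lemApriori}
(a) For $1\leq k\leq1/\e$ and $\ell\geq k$,
\begin{equation}
\Pb\big(\sup w_\e\leq\ell,\ \|w_\e\|_{[0,k]}\geq\ell/2-k\big)\leq C_p(\ell\e)^\kappa(k/\ell)^p.
\end{equation}
(b) For $m\geq1$, dyadic $r\leq r_0$ and $2(m\e)^2\leq r/2$,
\begin{equation}
\Pb(\sup w_\e\leq m,\ \Omega_r^c)\leq C(m\e)^\kappa r^{\kappa/10}.
\end{equation}
\end{lem}
\begin{proof}
(a) Let $E=\{w:\|w\|_{[0,k]}\geq\ell/2-k\}$. Then
\begin{equation}\label{eqE}
\Pb(w_\e\in E)+\Q_\ell(\ell-x_1\in E)\leq C_p(k/\ell)^p.
\end{equation}
This is trivial for $\ell\leq4k$. Otherwise it follows from Lemma~\ref{lemModulus} and the Gaussian tails under $\Q_\ell$. If $2(\ell\e)^2>r_0$, then~\eqref{eqE} already proves (a).

Otherwise let $r_*$ be the smallest dyadic number which is at least $2(\ell\e)^2$. For dyadic $r\in[r_*,r_0]$ we have $r/2\geq(\ell\e)^2\geq k\e^2$. By~\eqref{eqRN}, \eqref{eqFree1} and Brownian scaling, every $H\in\cF_r$ satisfies
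\begin{equation}\label{eqOneScale}
\Pb(\sup w_\e\leq\ell,\ w_\e\in E,\ \Omega_r\cap H)\leq C_p(\ell\e)^\kappa(k/\ell)^p\,r^{-\kappa/2}\,\Pb(H).
\end{equation}
Decompose according to the largest dyadic $r\in[r_*,r_0]$ for which $\Omega_r$ occurs. For $r=r_0$ take $H$ to be the whole space, and for $r<r_0$ take $H=\Omega_{2r}^c$. By~\eqref{eqBad} we have $r^{-\kappa/2}\Pb(\Omega_{2r}^c)\leq Cr^{\kappa/10}$, which is summable over dyadic $r$. If there is no such $r$, then $\Omega_{r_*}$ fails, and
\[
\Pb(w_\e\in E,\ \Omega_{r_*}^c)\leq\Pb(w_\e\in E)^{1/6}\,\Pb(\Omega_{r_*}^c)^{5/6}\leq C_p(k/\ell)^p\,r_*^{\kappa/2}.
\]
Since $r_*\leq4(\ell\e)^2$, this proves (a).

(b) Use the same decomposition with $\ell=m$, without $E$, and with the scales $r'\in[r_*,r)$. The bound is $C(m\e)^\kappa\sum_{r'<r}(r')^{\kappa/10}+Cr_*^{3\kappa/5}$, and $r_*^{3\kappa/5}\leq C(m\e)^\kappa r^{\kappa/10}$.
\end{proof}

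\subsection{Exact asymptotics}

Let $\cW$ be the set of continuous $w$ with $w(0)=0$ and $w(y)\leq-y^{1/8}$ for all large $y$. It carries $\nu$ by Lemma~\ref{lemNu}, and it contains $w_\e$ a.s.\ by~\eqref{eqShape}. We measure how far $w$ is from having its maximum near the wall by
\begin{equation}
\kk(w)=\min\Big\{k\in\N:\ \sup_{[0,k]}w>\sup w-k\Big\}\geq1.
\end{equation}
For $m,R\geq1$ put
\begin{equation}
\begin{aligned}
\cW_m&=\{w\in\cW:\ \sup w\leq m,\ \textstyle\inf_{[0,1]}w\geq-m\},\\
\cW_{m,R}&=\{w\in\cW_m:\ w(y)\leq-y^{1/8}\text{ for all }y\geq R\}.
\end{aligned}
\end{equation}
A function of $w$ is called \emph{local} if it is bounded and depends only on the restriction of $w$ to a compact interval.

\begin{prop}\label{propWall}
Let $\e_n\to0$ and $\delta_n\to\delta$, with $\delta_n=\infty$ for all $n$ if $\delta=\infty$. Let $G$ have parameter $\delta_n$ and put $w_n=w_{\e_n}$. Let $\theta$ be bounded and uniformly continuous, and let $F_n:\R\times\cW\to\R$ and $F:\cW\to\R$ be measurable. Assume that
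\begin{itemize}
\item[(i)] $|F_n(s,w)|+|F(w)|\leq C\,\kk(w)^{-8}(1+\|w\|_{[0,1]})$;
\item[(ii)] for all $m,R$, $\ F_n(s,w)-\theta(s)F(w)\to0$ uniformly in $w\in\cW_{m,R}$ and $|s|\leq1/\e_n$;
\item[(iii)] on each $\cW_{m,R}$, $F$ is a uniform limit of local functions.
\end{itemize}
Then $F$ is $\nu$-integrable and
\begin{equation}
\lim_{n\to\infty}\e_n^{-\kappa}\,\E\big[F_n(G(0),w_n)\big]=\Lambda_\delta(\theta)\int F\,d\nu.
\end{equation}
\end{prop}

\begin{proof}
We write $\e=\e_n$.

\paragraph{Step 1: Large values.} We claim that
\begin{equation}\label{eqStep1}
\limsup_{n\to\infty}\e^{-\kappa}\,\E\big[\kk(w_n)^{-8}(1+\|w_n\|_{[0,1]});\ w_n\notin\cW_m\big]\leq C/m.
\end{equation}
The event $\kk(w_n)>1/\e$ contributes at most $C\e^{8-\kappa}$, by Lemma~\ref{lemModulus}. Suppose that $\kk(w_n)=k\leq1/\e$, and let $\ell$ be the power of $2$ with $\ell/2\leq\|w_n\|_{[0,k]}+k<\ell$. Then the event of Lemma~\ref{lemApriori}(a) occurs and $1+\|w_n\|_{[0,1]}\leq\ell$. If $w_n\notin\cW_m$, then also $\ell>m$. Taking $p=\kappa+2$, we obtain the bound
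\[
C\sum_{k\geq1}k^{-8}\sum_{\ell>m}\ell^{1+\kappa}(k/\ell)^{\kappa+2}\leq C/m,
\]
where $\ell$ runs over powers of $2$. By~\eqref{eqE} and the definition of $\nu_\ell$, the same computation applies to $\nu$. In particular $F$ is $\nu$-integrable.

\paragraph{Step 2: Factorization.} Fix $m\geq1$ and a dyadic $r\leq r_0$, and put $t=r/2$, $\ell=m\e$. Let $\tilde\E$ denote expectation after the top $d$ curves on $[0,r]$ have been resampled from the free law. By Lemma~\ref{lemApriori}(b), \eqref{eqRN} and Lemma~\ref{lemFree}, every functional $X$ of $G$ with $|X|\leq1$ satisfies, for large $n$,
\begin{equation}\label{eqReplace}
\e^{-\kappa}\,\Big|\E[X;\ \sup w_n\leq m]-\tilde\E[X;\ \sup w_n\leq m,\ \Omega_r]\Big|\leq Cm^\kappa r^{\kappa/10}.
\end{equation}

Under the free law we measure the curves from the level $s_*=G(0)+\ell$. Put $x_i=s_*-G_i$, so that $x=\ell-U$ on $[0,r]$, and put $\zeta=\inf_{y\geq t}x_1(y)$. Then
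\[
\{\sup w_n\leq m\}=\Big\{\sup_{[0,t]}U_1\leq\ell\Big\}\cap\{\zeta\geq0\}.
\]
Given $\cF_r$ and $x(t)=z$, the path $x$ on $[t,r]$ is independent of its past, and its law does not involve $\ell$. It determines $s_*=G_1(r)+x_1(r)$, and hence $\zeta$. So
\[
H(z)=\tilde\E\big[\theta(s_*);\ \zeta\geq0\ \big|\ \cF_r,\ x(t)=z\big]
\]
does not depend on $\ell$.

Let $\Phi$ be local, depending on $w|_{[0,R]}$. By~\eqref{eqDoob}, the Markov property at time $R\e^2$ and Brownian scaling,
\begin{multline*}
\e^{-\kappa}\,\tilde\E\big[\theta(s_*)\Phi(w_n);\ \sup w_n\leq m\ \big|\ \cF_r\big]\\
=c_\ell V(m)\,\Q_m\Big[\Phi(m-x_1)\int q_{t-R\e^2}(\e x(R),z)\,\frac{D(z)H(z)}{V(z)}\,dz\Big].
\end{multline*}
By~\eqref{eqDensity} and dominated convergence,
\[
\Q_m\int\big|q_{t-R\e^2}(\e x(R),z)-q_t(0,z)\big|\,\frac{e^{|z|^2/(8t)}}{V(z)}\,dz\longrightarrow0.
\]
Together with~\eqref{eqD} this gives
\begin{equation}\label{eqFactor}
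\e^{-\kappa}\,\tilde\E\big[\theta(s_*)\Phi(w_n);\ \sup w_n\leq m,\ \Omega_r\big]=\gamma_{n,r}\,\nu_m[\Phi]+o(1),
\end{equation}
with an error which is uniform over all functions $H$ with a given bound. Here
\[
\gamma_{n,r}=\E\Big[\mathbf 1_{\Omega_r}\int q_t(0,z)\,\frac{D(z)H(z)}{V(z)}\,dz\Big]
\]
depends neither on $m$ nor on $\Phi$.

Since $\theta$ is uniformly continuous, we may replace $\theta(s_*)$ by $\theta(G(0))$ in~\eqref{eqFactor}. Define
\[
\gamma_n=\e^{-\kappa}\,\E[\theta(G(0));\ \sup w_n\leq1]\,/\,V(1),
\]
which is bounded by Lemma~\ref{lemApriori}(a). The case $m=1$, $\Phi=1$ of~\eqref{eqReplace} and~\eqref{eqFactor} shows that $\limsup_n|\gamma_n-\gamma_{n,r}|\leq C\|\theta\|_\infty r^{\kappa/10}$. Letting $r\to0$ we conclude that, for every $m$ and every local $\Phi$,
\begin{equation}\label{eqStep2}
\e^{-\kappa}\,\E\big[\theta(G(0))\Phi(w_n);\ \sup w_n\leq m\big]-\gamma_n\,\nu_m[\Phi]\longrightarrow0.
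\end{equation}

\paragraph{Step 3: Repulsion.} We claim that, for every $m$,
\begin{equation}\label{eqStep3}
\lim_{R\to\infty}\limsup_{n\to\infty}\e^{-\kappa}\,\Pb\big(\sup w_n\leq m,\ w_n(y)>-y^{1/8}\text{ for some }y\geq R\big)=0.
\end{equation}
A point $y>\e^{-4}$ with this property forces $M\geq c/\e$ in~\eqref{eqShape}, which has probability $o(\e^\kappa)$. For the remaining points, \eqref{eqReplace} allows us to fix $r$ and to work under $\tilde\E$.

By~\eqref{eqFree1}, the points $y\in[R,t/\e^2]$ contribute at most
\[
C(m/\sqrt r)^\kappa\,\Q_m\big(m-x_1(y)>-y^{1/8}\text{ for some }y\geq R\big)^{1/3}.
\]
This tends to $0$ as $R\to\infty$, by Lemma~\ref{lemNu}(a).

A point $y\in[t/\e^2,\e^{-4}]$ forces $0\leq\zeta\leq2\sqrt\e$ for large $n$. Apply~\eqref{eqFactor} with $\Phi=1$ and with $H(z)$ replaced by the conditional probability of this event. Adding $a$ to all coordinates of $z$ adds $a$ to $\zeta$. So the integral of this function along any line of direction $(1,\ldots,1)$ is at most $C\sqrt\e$. For fixed $r$ the weight $q_t(0,z)D(z)/V(z)$ is bounded by a Gaussian function of $z$. Hence the contribution is $o(1)$, and~\eqref{eqStep3} follows.

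\paragraph{Step 4: General test functions.} We now show that
\begin{equation}\label{eqStep4}
\e^{-\kappa}\,\E[F_n(G(0),w_n)]-\gamma_n\int F\,d\nu\longrightarrow0.
\end{equation}
By (i) and Step~1, we may restrict both terms to $\cW_m$ with $m$ large. There $F_n$ and $F$ are bounded by $C(1+m)$, and the total masses are bounded by Lemma~\ref{lemApriori}(a). By Step~3 and Lemma~\ref{lemNu}(a), we may restrict further to $\cW_{m,R}$ with $R$ large. Since $\Pb(|G(0)|>1/\e)=o(\e^\kappa)$, assumptions (ii) and (iii) let us replace $F_n$ by $\theta\Phi$ and $F$ by $\Phi$, where $\Phi$ is local and $|\Phi|\leq C(1+m)$. Step~3 then lets us return from $\cW_{m,R}$ to $\cW_m$. All errors are arbitrarily small. The condition $\inf_{[0,1]}w\geq-m$ is local, so~\eqref{eqStep2} gives~\eqref{eqStep4}.

\paragraph{Step 5: The amplitude.} The numbers $\gamma_n$ do not depend on $F_n$ or $F$, so one example determines their limit. Let $\phi'=\theta$ and take
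\[
F_n(s,w)=\e^{-1}\Big[\phi\big(s+\e\sup w\big)-\phi\Big(s+\e\sup_{[1,\infty)}w\Big)\Big],\qquad F=\Gamma.
\]
If $\Gamma(w)\neq0$, then $\kk(w)=1$ and $\Gamma(w)\leq2\|w\|_{[0,1]}$, which gives (i). On $\cW_{m,R}$ both suprema lie in $[-m,m]$ and are attained in $[0,\max\{R,m^8\}]$, which gives (ii) and (iii). By Proposition~\ref{propBW},
\[
\e^{-\kappa}\,\E[F_n(G(0),w_n)]=\e^{-2d}\,\E\big[\phi(\chi_{\delta_n})-\phi(\chi_{\delta_n+\e^2}-\e^4)\big].
\]
For $\delta=\infty$ we have $2d=4$, and this tends to $\E[\theta(\chi_\infty)]$. For $\delta\in\R$ we have $2d=2$. The function $\chi_{\cdot}$ is convex and a.s.\ differentiable at $\delta$, with derivative $-2Z_\delta$. Its difference quotients near $\delta$ are dominated by the integrable variable $\chi_{\delta-2}-\chi_{\delta-1}$. So the limit is $2\,\E[\theta(\chi_\delta)Z_\delta]$. Since $\int\Gamma\,d\nu=1$, \eqref{eqStep4} gives $\gamma_n\to\Lambda_\delta(\theta)$ in both cases.
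\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmEnd}]
By time reversal, $Y$ is distributed as the leftmost maximizer of $G$. Apply Proposition~\ref{propWall} with $\e^2=a$, $\theta=1$, and with $F_n=F$ the indicator of $\{\sup_{[0,1]}w=\sup w\}$. On this event $\kk(w)=1$, and on $\cW_{m,R}$ the event is determined by $w|_{[0,R]}$. By Lemma~\ref{lemNu}(b), $a^{-\kappa/2}\,\Pb(Y\leq a)\to\Lambda_\delta(1)\,2d/\sqrt\pi$.
\end{proof}

\section{Asymptotics of the covariance}\label{SectCov}

\subsection{The early profile}

In this subsection $h$ is a profile at time $1$ with parameter in $[-1,1]\cup\{\infty\}$. From~\eqref{eqShape},
\begin{equation}\label{eqGrowth}
|h^{\fl}(x,1)|+|h^{\pp}(x,1)+x^2|\leq M'\log^2(2+x),
\end{equation}
where $M'=C(1+M^2)$ has all moments.

\begin{lem}\label{lemCont}
For $|\delta|\leq1$ the profiles $h^\delta$ and $h^0$, of either type, can be coupled so that $|h^\delta(x)-h^0(x)|\leq|\delta|M''\log^2(2+x)$ for all $x$. The moments of $M''$ are bounded uniformly in $\delta$.
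\end{lem}
\begin{proof}
Write the diagonal weights as $\mu\xi_i$, with $\xi_i$ of rate $1$ and $\mu=(\frac12+\alpha)^{-1}=2-4\alpha+O(\alpha^2)$. Passage times are convex and non-decreasing in $\mu$. Take a joint subsequential limit for the parameters $-1,0,\delta$. In it, $\cL$ and hence $h$ are convex and non-increasing in the parameter. So $|h^\delta-h^0|\leq|\delta|(h^{-1}-h^0)$, and~\eqref{eqGrowth} applies.
\end{proof}

\begin{lem}\label{lemPos}
Let $h$ be of either type. Let $w$ be continuous with $w(0)=0$ and $\sup(h+w)\in L^2$. Then $\Cov(h(0),\sup(h+w))>0$.
\end{lem}
\begin{proof}
Put $X=h(0)$ and $X^*=\sup(h+w)\geq X$. By Hoeffding's formula, the covariance is the integral over $\R^2$ of $\Pb(X>a,X^*>b)-\Pb(X>a)\Pb(X^*>b)$. This is non-negative by association. For $a\geq b$ it equals $\Pb(X>a)\Pb(X^*\leq b)$. That is positive for large $b$, because $X$ is unbounded from above (Proposition~\ref{propBW} and~\cite{BR01}).
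\end{proof}

\begin{lem}\label{lemDecay}
Let $h=h^{\fl}(\cdot,1)$ and $w\in\cW$, and let $\psi,\phi$ be $1$-Lipschitz. Then
\begin{equation}
\big|\Cov\big(\psi(h(0)),\phi(\sup(h+w))\big)\big|\leq\Cov\big(h(0),\sup(h+w)\big)\leq C_p\,\kk(w)^{-p}.
\end{equation}
\end{lem}
\begin{proof}
The first inequality is Newman's inequality for associated variables~\cite{New80}. It holds because $x\pm\psi(x)$ and $x\pm\phi(x)$ are non-decreasing. Put $X=h(0)$ and $\xi_i=\sup_{[i,i+1]}(h+w)$. We first show that, uniformly in $w$,
\begin{equation}\label{eqMix}
\Cov(X,\xi_i)\leq C_p(1+i)^{-p}.
\end{equation}

Adding a constant, we may assume $\sup_{[i,i+1]}w=0$. Then $|\xi_i|\leq M'\log^2(3+i)$, so we may assume that $i$ is large. Define
\[
X'=\sup_{z\leq i/8}\cL(z,0;0,1),\qquad \xi'=\sup_{x\in[i,i+1]}\ \sup_{z\in[7i/8,\,2i]}\{\cL(z,0;x,1)+w(x)\}.
\]
They obey the same bounds as $X$ and $\xi_i$. By~\eqref{eqShape} they coincide with $X$ and $\xi_i$ unless $M\geq ci$.

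On the lattice, consider the two geodesics from $P=(u,0)$ to $P'=(u,1)$, for $u=i/8$ and $u=7i/8$. Suppose that neither meets the line $x=i/2$. By the ordering of geodesics, the lattice versions of $X'$ and $\xi'$ are then unchanged if paths are restricted to the left, respectively the right, of this line. The restricted variables are independent.

If one of the two geodesics meets the line at $v=(i/2,s)$, put $v^\pm=(i/2,s\pm1)$. Superadditivity gives
\[
\cL_N(P;P')\leq\cL_N(P;v^+)-\cL_N(v;v^+)+\cL_N(v^-;P')-\cL_N(v^-;v)+o(1).
\]
All time differences here lie in $[1,2]$, so the terms converge uniformly in $s\in[0,1]$. By~\eqref{eqShape}, the limiting inequality forces $M\geq ci$. Hence, for bounded continuous $f,f'$,
\[
|\Cov(f(X'),f'(\xi'))|\leq C\|f\|_\infty\|f'\|_\infty\,\Pb(M\geq ci).
\]
Truncating $X'$ and $\xi'$ at level $i$ and using the moments of $M'$ proves~\eqref{eqMix}.

Let $X_k^*=\sup_{[k,\infty)}(h+w)$. A finite sum of the $\xi_i$ minus their maximum is a non-decreasing function of them. So association and~\eqref{eqMix} give
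\begin{equation}\label{eqFar}
\Cov(X,X_k^*)\leq\sum_{i\geq k}\Cov(X,\xi_i)\leq C_p(1+k)^{-p}.
\end{equation}
With $k=0$ this settles the case $\kk(w)=1$. Otherwise take $k=\kk(w)-1$. Then $\sup_{[0,k]}w\leq\sup w-k$, so $w$ attains its maximum at some $z>k$, and
\[
0\leq X_0^*-X_k^*\leq\Big(\sup_{[0,k]}h-h(z)-k\Big)_+.
\]
We have $h(z)\geq\cL(z,0;z,1)$. By~\eqref{eqLower} and~\eqref{eqGrowth}, the $L^2$ norm of the right side is at most $C_pk^{-p}$, whatever $z$ is. Together with~\eqref{eqFar} this proves the lemma.
\end{proof}

\subsection{Proof of Theorems~\ref{thmFlat} and~\ref{thmJoint}}

Let $h$ be either height function. Put $T=1-\tau$, $\e=(\tau/T)^{1/3}$ and
\[
h_\tau(y)=\tau^{-1/3}h(\tau^{2/3}y,\tau),\qquad G(y)=T^{-1/3}\cL(T^{2/3}y,\tau;0,1).
\]
These two processes are independent. By~\eqref{eqScaling} and time reversal, $h_\tau$ is a profile at time $1$ with parameter $\delta\tau^{1/3}$, and $G$ is the top curve of the ensemble with parameter $\delta T^{1/3}$. The composition law reads
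\begin{equation}\label{eqDecomp}
h(0,1)=T^{1/3}\big(G(0)+\e\sup(h_\tau+w_\e)\big).
\end{equation}

Now let $h=h^{\fl}$ and let $\tau=\tau_n\to0$. Conditioning on $G$, the covariance in Theorem~\ref{thmJoint} equals $\e\,\E[F_n(G(0),w_\e)]$, where
\[
F_n(s,w)=\e^{-1}\,\Cov\Big(\psi(h_\tau(0)),\ \phi\big(T^{1/3}(s+\e\sup(h_\tau+w))\big)\Big).
\]
We apply Proposition~\ref{propWall} with $\theta=\phi'$ and $F(w)=\Cov(\psi(h_d^{\fl}(0)),\sup(h_d^{\fl}+w))$. Assumption (i) is Lemma~\ref{lemDecay}.

Let $w\in\cW_{m,R}$. By~\eqref{eqGrowth}, both $|\sup(h_\tau+w)|$ and the location of the maximum are bounded by a polynomial in $M'$ which depends only on $m$ and $R$. The same holds for $h_d^{\fl}$. So restricting the supremum to a long compact interval causes an error which is uniformly small in $L^2$. This gives (iii).

In the coupling of Lemma~\ref{lemCont} we have $h_\tau(0)\to h_d^{\fl}(0)$ and $\sup(h_\tau+w)\to\sup(h_d^{\fl}+w)$ in $L^2$, uniformly on $\cW_{m,R}$. (For $\delta=\infty$ the two profiles have the same law.) Moreover $(1-T^{1/3})/\e\to0$, and $\phi'$ is bounded and uniformly continuous. Hence
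\[
\e^{-1}\Big[\phi\big(T^{1/3}(s+\e\sup(h_\tau+w))\big)-\phi(T^{1/3}s)\Big]-\phi'(s)\sup(h_d^{\fl}+w)\longrightarrow0
\]
in $L^2$, uniformly in $w\in\cW_{m,R}$ and $|s|\leq1/\e$. This gives (ii).

The covariance is therefore $\e^{1+\kappa}(a_d(\psi)\Lambda_\delta(\phi')+o(1))$. Since $\e^{1+\kappa}=\tau^{2d/3}(1+o(1))$, Theorem~\ref{thmJoint} follows. Theorem~\ref{thmFlat} is the case $\psi(x)=\phi(x)=x$, multiplied by $\tau^{1/3}$. The constant $a_d$ is positive by Lemma~\ref{lemPos}.\qed

\subsection{Proof of Theorem~\ref{thmPP}}

Take $h=h^{\pp}$ in~\eqref{eqDecomp}. Since $T^{1/3}\e=\tau^{1/3}$,
\[
\tau^{-2/3}\,\Cov\big(h^{\pp}(0,\tau),h^{\pp}(0,1)\big)=\E[J_\tau(w_\e)],\qquad J_\tau(w)=\Cov\big(h_\tau(0),\sup(h_\tau+w)\big).
\]
Define $J$ in the same way with $h_d^{\pp}$, so that $b_d=\E[J(W_1)]$. Put $|w|_*=\sup_yw(y)/(1+y)$.

By~\eqref{eqGrowth}, the maximizer of $h_\tau+w$ is at most $C(1+M'+|w|_*)$. This has three consequences. First, $|J_\tau(w)|+|J(w)|\leq C(1+|w|_*)^2$. Second, $J_\tau\to J$ uniformly on each set $\{|w|_*\leq A\}$, by Lemma~\ref{lemCont}. Third, on such a set $J$ is a uniform limit of continuous functions of $w|_{[0,R]}$ as $R\to\infty$.

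The moments of $|w_\e|_*$ are bounded uniformly in $\e$. For $y\leq\e^{-2}$ this follows from Lemma~\ref{lemModulus} on dyadic intervals. For $y\geq\e^{-2}$ we use $w_\e(y)/y\leq\sup G-G(0)$.

It remains to see that $w_\e\to W_1$ in law on compact intervals. By~\eqref{eqBad}, \eqref{eqFree2} and~\eqref{eqRN}, resampling from the free law on $[0,r]$ changes the law of $G$ by at most $Cr^{3\kappa/5}$ in total variation. Under the free law the convergence is clear, because the drift, respectively the endpoint of the Bessel bridge, disappears under magnification. Letting $r\to0$ gives the claim.

Hence $\E[J_\tau(w_\e)]\to b_d<\infty$. The constant $b_d$ is positive by Lemma~\ref{lemPos}.\qed

\appendix

\section{Two integrals with respect to $\nu$}\label{AppIntegrals}

We prove Lemma~\ref{lemNu}(b). Apply the Markov property at time $1$ and~\eqref{eqShift} under $\nu_A$, and let $A\to\infty$. This gives
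\begin{equation}\label{eqAfter}
\nu\Big(\sup_{[1,\infty)}w\leq m\Big)=\E\big[V(m-W(1));\ W_1(1)\leq m\big].
\end{equation}
Here $m$ may be any real number, or a function of the path on $[0,1]$.

We have $\Gamma=\int_\R(\mathbf 1\{\sup_{[1,\infty)}w\leq m\}-\mathbf 1\{\sup w\leq m\})\,dm$. Therefore
\[
\int\Gamma\,d\nu=\lim_{A\to\infty}\bigg(\E\int_{W_1(1)}^AV(m-W(1))\,dm-\int_0^AV(m)\,dm\bigg),
\]
the event $W_1(1)>A$ being negligible. For $d=1$ the bracket is $\frac12\E(A-W(1))^2-\frac12A^2=1$. For $d=2$ we use $V(m-W)=\frac1{12}\partial_m((m-B)^2-\cR^2)^2$, together with $\E\cR(1)^2=3$ and $\E\cR(1)^4=15$. The bracket is $\frac1{12}(A^4+12)-\frac1{12}A^4=1$.

Let $S=\sup_{[0,1]}W_1$. By~\eqref{eqAfter}, the second quantity in Lemma~\ref{lemNu}(b) is $\E[V(S-W(1))]$. Let $\mathsf N$ be a centered Gaussian variable of variance $2$, with density $p$. For $d=1$ the expectation is $\E S=\E|\mathsf N|=2/\sqrt\pi$.

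Let $d=2$. By~\eqref{eqNu} we have $\E[V(A-W(1));\,S\leq A]=A^3/3$. Hence
\[
\E[V(S-W(1))]=\int_0^\infty(m^2-u(m))\,dm,\qquad u(m)=\E\big[\partial_mV(m-W(1));\ S\leq m\big].
\]
With $z=m-W(1)$ we have $6\,\partial_mV=z_1^2+4z_1z_2+z_2^2$. Multiply this by $z_2-z_1$ and extend it from the chamber, antisymmetrically under signed permutations. The result is
\[
f(z)=\sgn(z_1)z_2^3-z_1^3\sgn(z_2)+3z_1z_2|z_2|-3z_1|z_1|z_2.
\]
By the reflection principle, $6u(m)$ is the limit of $\E f(x_1+\mathsf N_1,x_2+\mathsf N_2)/(x_2-x_1)$ as $x_1,x_2\to m$, where $\mathsf N_1,\mathsf N_2$ are independent copies of $\mathsf N$. Put
\[
\begin{aligned}
A_0&=\E\sgn(m+\mathsf N),\qquad A_3=\E(m+\mathsf N)^3=m^3+6m,\\
A_2&=\E[(m+\mathsf N)|m+\mathsf N|]=(m^2+2)A_0+4mp(m).
\end{aligned}
\]
Then $A_0'=2p$ and $A_2'=2mA_0+8p$, so that
\[
6u(m)=A_0A_3'-A_0'A_3+3(mA_2'-A_2)=6m^2A_0-2m^3p(m).
\]
Since $1-A_0=\Pb(|\mathsf N|>m)$, we obtain
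\[
\int_0^\infty(m^2-u(m))\,dm=\tfrac13\E|\mathsf N|^3+\tfrac16\E|\mathsf N|^3=\frac4{\sqrt\pi}.
\]

\end{document}
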